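\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}

\title{Permuting almost all integers without monotone four-term arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We construct a subset of $\Z$ of natural density one that has an
$\omega$-permutation with no monotone four-term arithmetic progression.
The set contains every nonnegative integer and omits only
\[
                 O\left(\frac{n}{\log n\log\log n}\right)
\]
members of $[-n,n]$.  Thus the supremum in Geneson's theorem
$\beta_{\Z}(4)=1$ is attained, and Ho's theorem for the positive integers
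remains true after almost all negative integers are added.  For every $k$,
we also construct an $\omega$-permutation of all of $\Z$ in which each
monotone four-term progression has common difference divisible by $2^k$.
\end{abstract}

\section{Introduction}

Write $\N=\{1,2,\ldots\}$.  By an \emph{$\omega$-permutation} of an infinite
set $S\subseteq\Z$ we mean a list $p_0,p_1,\ldots$ of all members of $S$
without repetition.  An arithmetic progression
\[
                 x,\ x+\delta,\ \ldots,\ x+(\ell-1)\delta
                 \qquad(\delta\in\Z\setminus\{0\})
\]
is \emph{monotone} in a list if its terms occur there in the displayed
order, not necessarily in consecutive positions.  The set $S$ is
\emph{$\ell$-permutable} if some $\omega$-permutation of $S$ has no monotone
$\ell$-term progression.  Put
\[
 \underline d_{\Z}(S)=\liminf_{n\to\infty}\frac{|S\cap[-n,n]|}{2n+1},
 \qquad
 \beta_{\Z}(\ell)=\sup\{\underline d_{\Z}(S):
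       S\text{ is $\ell$-permutable}\}.
\]

Davis, Entringer, Graham, and Simmons \cite{DavisEtAl} showed that $\N$ is
$5$-permutable but not $3$-permutable.  They asked about length four and
raised the corresponding problems for $\Z$.  LeSaulnier and Vijay
\cite[Theorem~2]{LeSaulnierVijay} ordered $\N$ so as to avoid the four-term
progressions of odd difference, and Adenwalla \cite{Adenwalla} extended this
to all differences not divisible by a given power of two.  Ho \cite{Ho}
recently settled the question for $\N$ by proving that $\N$ is
$4$-permutable.

Whether $\Z$ is $4$-permutable is the remaining case of Erd\H{o}s
Problem~195 \cite{Bloom}.  Geneson \cite{Geneson19} proved that $\Z$ is
$6$-permutable, and Adenwalla \cite{Adenwalla} lowered six to five.
Thompson \cite{Thompson} ordered $\Z$ so that no monotone four-term
progression begins in a prescribed finite set.  For subsets, Adenwalla
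\cite{Adenwalla} obtained $\beta_{\Z}(4)\geq2/3$, and Geneson
\cite[Theorem~1.2 and Corollary~1.3]{Geneson26} obtained $\beta_{\Z}(4)=1$.
Each set in the latter construction misses a positive proportion of the
integers, and Geneson pointed out that it gives no $4$-permutable set of
lower density one.  We construct such a set.  The table compares our results
for length four with the earlier ones; here $\varepsilon>0$ and $k\geq1$ are
arbitrary but fixed.
\[
\begin{array}{c|c|c}
&\text{earlier result}&\text{result here}\\ \hline
\underline d_{\Z}(S)\text{ for a $4$-permutable set }S
   &\geq1-\varepsilon&=1\\
|[-n,n]\cap(\Z\setminus S)|\text{ for large }n
   &\leq\varepsilon n&O\bigl(n/(\log n\log\log n)\bigr)\\
\text{set on which all $\delta$ with $2^k\nmid\delta$ are avoided}
   &\N&\Z
\end{array}
\]

\begin{theorem}\label{thm:density}
There is a set $E$ of negative integers such that $\Z\setminus E$ is
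$4$-permutable and
\[
 |E\cap[-n,n]|=O\left(\frac{n}{\log n\log\log n}\right).
\]
In particular, some $4$-permutable subset of $\Z$ contains $\N$ and has
natural density one.
\end{theorem}

Theorem~\ref{thm:density} contains both Ho's theorem and the equality
$\beta_{\Z}(4)=1$, and its proof assumes neither.  In the next result no
integer is omitted.

\begin{theorem}\label{thm:differences}
For every $k\geq1$, there is an $\omega$-permutation of $\Z$ with the
following properties.
\begin{enumerate}
\item Every monotone four-term progression has difference divisible by
$2^k$.
\item For each $j\geq1$, all but finitely many monotone four-term
progressions have difference divisible by $2^j$.
\item The number of monotone four-term progressions contained in $[-n,n]$
is $O\bigl(n^2/(\log n\log\log n)^2\bigr)$.
\end{enumerate}
\end{theorem}

Both theorems follow from one explicit construction, which confines the
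monotone four-term progressions to a single thin residue class at each
scale.

\begin{theorem}\label{thm:structure}
Let $q_0\leq q_1\leq\cdots$ be positive real numbers with
$\sum_{t\geq0}1/q_t=\infty$.  There are an $\omega$-permutation $\pi$ of
$\Z$ and residue classes $C_0,C_1,\ldots$, where the modulus of $C_t$ is a
power of two $m_t\geq q_t$, with the following property.  For every
monotone four-term progression in $\pi$, there is a $t\geq0$ such that the
progression is contained in $C_t\cap[-5\cdot3^t,3^t]$ and has a term in
\[
                         E_t=C_t\cap[-3^{t+1},-3^t).
\]
\end{theorem}

These results do not decide whether $\Z$ itself is $4$-permutable.  The
divergence hypothesis is essential to our proof, and we do not know whether
a $4$-permutable set can have a complement with convergent reciprocal sum.

Two earlier ideas enter the construction.  Ho \cite[Lemmas~1 and 2]{Ho}
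starts each residue class with a finite block in binary order, and
afterwards lists the later half of that class far ahead of the earlier
half.  Geneson \cite[Section~5]{Geneson26}, building on Adenwalla
\cite{Adenwalla}, works with a fixed modulus, uses opposite residue orders
for the two signs, and deletes one residue class at each scale.  Our task is
to let the modulus tend to infinity within a single two-sided order.  Ho's
argument uses the inequality $2y-x\leq2y$, which requires $x\geq0$.  We
replace it with a two-sided reflection property,
Lemma~\ref{lem:reflection}, which can fail only in a short initial segment
of each residue class.

\section{Binary orders in base $-2$}

We use a variant of the order of Ardal, Brown, and Jungi\'c
\cite{ArdalBrownJungic}.  The base is $-2$ so that integers of both signs
have terminating expansions.

Every integer has a unique expansion
\[
                 x=\sum_{j\geq0}\epsilon_j(x)(-2)^j,
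                 \qquad \epsilon_j(x)\in\{0,1\},
\]
with finitely many nonzero digits.  Indeed, $\epsilon_0(x)$ must be the
parity of $x$, and the other digits must be those of
$(\epsilon_0(x)-x)/2$.  This operation decreases $|x|$ when $|x|\geq2$, and
it sends $-1$ to $1$ and $1$ to $0$.  Two integers are congruent modulo
$2^j$ exactly when their digits $\epsilon_0,\ldots,\epsilon_{j-1}$ agree.

For distinct integers $x$ and $y$, write $x\prec y$ if $\epsilon_j(x)=0$ and
$\epsilon_j(y)=1$ at the least index $j$ where their digits differ.  This
is a lexicographic order, so it is a strict total order on $\Z$.  The
symbol $<$ always denotes the usual order.

A \emph{dyadic class} is a residue class modulo $2^j$ for some $j\geq0$.
Two dyadic classes are nested or disjoint.  If they are disjoint, then one
lies entirely below the other in $\prec$, and we use $\prec$ for this
relation between classes too.  A class $D$ modulo $2^j$ is the union of two
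classes $D_0\prec D_1$ modulo $2^{j+1}$, which we call its \emph{halves}.

Because expansions terminate, each integer is the $\prec$-least member of
its class modulo $2^j$ for all sufficiently large $j$.

The next lemma is known for the usual binary order; see
\cite[Theorem~2.2]{ArdalBrownJungic}, \cite[Lemma~2.5]{HiroseSaito},
\cite[Lemma~2.2]{Geneson26}, and \cite[Lemma~1]{Ho}.  The same proof works
in base $-2$.

\begin{lemma}\label{lem:binary}
The order $\prec$ has the following properties.
\begin{enumerate}
\item If $x,y,z$ is a nonconstant arithmetic progression, then $x\prec y$
if and only if $z\prec y$.  Hence a $\prec$-increasing or
$\prec$-decreasing list has no monotone three-term progression.
\item A $\prec$-increasing list followed by a disjoint $\prec$-decreasing
list has no monotone four-term progression.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $2^j$ be the largest power of two dividing $y-x$.  Then $x,y,z$ lie in
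one class modulo $2^j$, with $x$ and $z$ in one half and $y$ in the other.
This proves the first statement.

Suppose that $a,b,c,d$ is a monotone progression in the concatenated list.
Neither part contains three of its terms, so $a,b$ lie in the first part
and $c,d$ in the second.  Thus $a\prec b$ and $d\prec c$.  By the first
statement, however, $a\prec b$ implies $c\prec b$, which implies $c\prec d$.
\end{proof}

\begin{lemma}\label{lem:partition}
Let $n_0\leq n_1\leq\cdots$ be powers of two with
$\sum_{t\geq0}1/n_t=\infty$.  For some $s$, there is a partition of $\Z$
into dyadic classes $A_0\prec A_1\prec\cdots\prec A_s$ in which $A_t$ has
modulus $n_t$.  There is also such a partition with
$A_s\prec\cdots\prec A_1\prec A_0$.
\end{lemma}

\begin{proof}
Put $\sigma_t=\sum_{u<t}1/n_u$.  This is an integer multiple of $1/n_t$, so
$\sigma_t<1$ implies $\sigma_{t+1}\leq1$.  Since the series diverges,
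$\sigma_{s+1}=1$ for some $s$.  The intervals $[\sigma_t,\sigma_{t+1})$ with
$0\leq t\leq s$ are therefore dyadic intervals that partition $[0,1)$.

Match the class with initial digits $\epsilon_0,\ldots,\epsilon_{j-1}$ to
the half-open interval of length $2^{-j}$ with left endpoint
$\sum_{u<j}\epsilon_u2^{-u-1}$.  This is a bijection between dyadic classes
and dyadic subintervals of $[0,1)$, and it preserves inclusion,
disjointness, and order.  Let $A_t$ be the class matched to
$[\sigma_t,\sigma_{t+1})$.  Each class modulo $n_s$ lies in exactly one
$A_t$, so these classes partition $\Z$.  The intervals
$[1-\sigma_{t+1},1-\sigma_t)$ give the second partition.
\end{proof}

\section{The permutation}

Fix a sequence $(q_t)$ as in Theorem~\ref{thm:structure}.  We first choose
indices $0=t_1<t_2<\cdots$ and partitions
\[
                 \cP_i=\{C_t:t_i\leq t<t_{i+1}\}\qquad(i\geq1)
\]
of $\Z$ into dyadic classes.  Once $\cP_i$ is chosen, we define its
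\emph{radius function} and its largest radius by
\[
 r_i(x)=3^t\quad\text{for }x\in C_t\in\cP_i,
 \qquad\qquad M_i=3^{t_{i+1}-1}.
\]
To start, put $\cP_0=\{\Z\}$ and $M_0=0$, and let $r_{-1}$ and $r_0$ be
identically zero.

Let $i\geq1$, and suppose that $\cP_{i-1}$ and $t_i$ are known.  Choose a
power of two $K_i$ that exceeds every modulus in $\cP_{i-1}$ and is so large
that each integer in $[-M_{i-1},M_{i-1}]$ is the $\prec$-least member of its
class modulo $K_i$.  For $u\geq0$, let $n_u$ be the least power of two that
is at least $\max\{K_i,q_{t_i+u}\}$.  This sequence is nondecreasing, and
\[
 \sum_{u\geq0}\frac1{n_u}
 \geq\frac12\sum_{t\geq t_i}\min\left\{\frac1{K_i},\frac1{q_t}\right\}
 =\infty.
\]
Apply Lemma~\ref{lem:partition}, taking its first partition if $i$ is odd
and its second if $i$ is even.  Put $C_{t_i+u}=A_u$ and $m_{t_i+u}=n_u$ for
$0\leq u\leq s$, and put $t_{i+1}=t_i+s+1$.  Then $m_t\geq q_t$ for every
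$t$, and $K_i\to\infty$.  The following properties hold for all $i\geq1$.
\begin{itemize}
\item[(P1)] The partition $\cP_i$ refines $\cP_{i-1}$, and
$M_{i-1}<r_i(x)\leq M_i$ for every $x$.
\item[(P2)] Let $x\prec y$ lie in different classes of $\cP_i$.  Then
$r_i(y)\geq3r_i(x)$ if $i$ is odd, and $r_i(x)\geq3r_i(y)$ if $i$ is even.
\item[(P3)] If $|x|\leq M_{i-1}$, then $x$ is the $\prec$-least member of
its class in $\cP_i$.
\end{itemize}
In particular, $r_i$ is nondecreasing along $\prec$ for odd $i\geq-1$ and
nonincreasing along $\prec$ for even $i\geq0$.

We list the integers in stages.  Stage $0$ consists of the integer $0$.
For $i\geq1$, stage $i$ consists of the integers $x$ satisfying
\begin{equation}\label{eq:stages}
\begin{aligned}
 r_{i-2}(x)&<x\leq r_i(x)&&\text{if $i$ is odd},\\
 r_{i-2}(x)&<-x\leq r_i(x)&&\text{if $i$ is even}.
\end{aligned}
\end{equation}
Thus the odd stages contain the positive integers, and the even stages
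after stage $0$ contain the negative integers.  Call an entry $x$ of an even
stage $i\geq2$ \emph{inner} if $-x\leq r_{i-1}(x)$, and \emph{outer}
otherwise.  The stages are ordered internally by two rules.
\begin{itemize}
\item In an odd stage $i$, take the classes of $\cP_i$ in
$\prec$-decreasing order.  Within each class, list the entries in
$\prec$-increasing order.
\item In an even stage $i\geq2$, take the classes of the preceding
partition $\cP_{i-1}$ in $\prec$-increasing order.  Within each class, list
the inner entries in $\prec$-decreasing order and then the outer entries in
$\prec$-increasing order.
\end{itemize}
Let $\pi$ be the concatenation of stages $0,1,2,\ldots$.  By (P1), the
integers $r_1(x),r_2(x),\ldots$ are positive and strictly increasing for
each fixed $x$.  Hence every integer belongs to exactly one stage.  Every
entry of stages $0,\ldots,i$ has absolute value at most $M_i$, so each stage
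is finite.  Therefore $\pi$ is an $\omega$-permutation of $\Z$.

We next isolate an initial segment of each class.  For $C\in\cP_i$, let
$U(C)$ be the set of members of $C$ in stages $0,\ldots,i$.  If $i$ is odd,
let $V(C)$ be the set of inner entries of stage $i+1$ that lie in $C$.  If
$i$ is even, let $V(C)=\varnothing$.  The \emph{core} of $C$ is
\[
                         T(C)=U(C)\cup V(C).
\]
The core precedes all other members of $C$ in $\pi$.  For the single class
of $\cP_0$, it is $\{0\}$.

\begin{lemma}\label{lem:core}
Let $i\geq1$, let $C=C_t\in\cP_i$, and put $R=3^t$.
\begin{enumerate}
\item The core $T(C)$ lies in $[-R,R]$.  In $\pi$, it appears as $U(C)$ in
$\prec$-increasing order followed by $V(C)$ in $\prec$-decreasing order.
\item If $i$ is odd, then $T(C)=C\cap[-R,R]$, and every member of $V(C)$ is
negative.
\item If $i$ is even, then $T(C)\supseteq C\cap[-R,0]$, and every member of
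$T(C)$ after the first is negative.
\end{enumerate}
\end{lemma}

\begin{proof}
A member of $C$ from a stage before $i$ has absolute value at most
$M_{i-1}<R$.  By (P3), it is the $\prec$-least member of $C$, so there is at
most one such member.  The entries of stage $i$ in $C$, and the members of
$V(C)$, have absolute value at most $R$ by definition.

If $i$ is odd, the entries of stage $i$ in $C$ are listed in
$\prec$-increasing order.  Suppose that $i$ is even.  The class $C$ lies in
one class of $\cP_{i-1}$, so its outer entries are listed in
$\prec$-increasing order after any inner entries.  An inner entry has
absolute value at most $M_{i-1}$, so it is the $\prec$-least member of $C$
by (P3).  Thus $U(C)$ appears in $\prec$-increasing order for either parity
of $i$.  The order of $V(C)$ is prescribed by the rule for even stages.
This proves the first statement.

Let $i$ be odd and $x\in C\cap[-R,R]$.  If $x\geq0$, then $x$ belongs to a
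stage at most $i$.  If $x<0$, then $-x\leq r_i(x)<r_{i+1}(x)$, so $x$
belongs to a stage before $i$ or is an inner entry of stage $i+1$.  Hence
$x\in T(C)$.  All entries of stage $i+1$ are negative, and the second
statement follows.

Let $i$ be even.  Every member of $C\cap[-R,0]$ belongs to a stage at most
$i$.  Every member of $T(C)$ after the first belongs to stage $i$ and is
therefore negative.
\end{proof}

\section{Four-term progressions}

Call a pair of distinct integers \emph{discordant} if $<$ and $\prec$ order
it in opposite ways.  For distinct $x$ and $y$, let $D$ be the smallest
dyadic class containing both.  Its modulus is the largest power of two
dividing $y-x$.  Since $\cP_0=\{\Z\}$ and $K_i\to\infty$, there is a largest
$i\geq0$ for which $D$ is contained in a class of $\cP_i$.  Denote that
class of $\cP_i$ by $C(x,y)$.

\begin{lemma}\label{lem:reflection}
Let $x,y$ be a discordant pair such that $x$ precedes $y$ in $\pi$.  If $y$
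is not in the core of $C(x,y)$, then $2y-x$ also precedes $y$ in $\pi$.
\end{lemma}

\begin{proof}
Let $D$ and $i$ be as above, put $C=C(x,y)$ and $z=2y-x$, and let
$D_0\prec D_1$ be the halves of $D$.  One half contains $x$ and $z$, and the
other contains $y$.  Let $h$ be the stage of $y$.  Since $y\in C\setminus
T(C)$, we have $h>i$.  By the maximality of $i$,
\begin{equation}\label{eq:split}
 \text{for every $g>i$, no class of $\cP_g$ meets both $D_0$ and $D_1$.}
\end{equation}

Suppose first that $h$ is odd, so that $y>0$.  By \eqref{eq:split} and the
rule for odd stages, stage $h$ lists all its entries from $D_1$ before all
its entries from $D_0$.  There are two ways for the pair to be discordant.

If $y<x$ and $x\prec y$, then $x\in D_0$ and $y\in D_1$.  As $x$ precedes
$y$, it belongs to a stage before $h$.  It is positive, so
\[
                 y<x\leq r_{h-2}(x)\leq r_{h-2}(y).
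\]
This contradicts \eqref{eq:stages} for $y$.

Hence $x<y$ and $y\prec x$, so $y\in D_0$ and $x,z\in D_1$.  Every negative
integer preceding $y$ belongs to a stage before $h$, and thus
$x\geq-M_{h-1}$.  By (P1), (P2), and \eqref{eq:split},
\[
          0<y<z\leq2r_h(y)+M_{h-1}\leq3r_h(y)\leq r_h(z).
\]
Therefore $z$ belongs to a stage at most $h$.  Since $z\in D_1$ and
$y\in D_0$, it precedes $y$.

Now suppose that $h$ is even, so that $h\geq2$ and $y<0$.  We claim that
\begin{equation}\label{eq:negative-order}
 \text{if $u\in D_0$ and $v\in D_1$ belong to stage $h$ and $u,v\leq y$,
 then $u$ precedes $v$.}
\end{equation}
If $h\geq i+2$, then $u$ and $v$ lie in different classes of $\cP_{h-1}$ by
\eqref{eq:split}, and stage $h$ takes these classes in $\prec$-increasing
order.  If $h=i+1$, then $y$ is an outer entry, because $y\notin V(C)$.  The
function $r_i$ is constant on $C$, so $u$ and $v$ are also outer entries in
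$C$.  Such entries are listed in $\prec$-increasing order.  This proves
\eqref{eq:negative-order}.

If $x<y$ and $y\prec x$, then $y\in D_0$ and $x\in D_1$.  As $x$ precedes
$y$, \eqref{eq:negative-order} shows that $x$ belongs to a stage before
$h$.  It is negative, so
\[
                 -y<-x\leq r_{h-2}(x)\leq r_{h-2}(y),
\]
which again contradicts \eqref{eq:stages}.

Hence $y<x$ and $x\prec y$, so $x,z\in D_0$ and $y\in D_1$.  Every positive
integer preceding $y$ belongs to a stage before $h$, and thus
$x\leq M_{h-1}$.  By (P1), (P2), and \eqref{eq:split},
\[
          0<-y<-z\leq2r_h(y)+M_{h-1}\leq3r_h(y)\leq r_h(z).
\]
Therefore $z$ belongs to a stage at most $h$.  If that stage is $h$, apply
\eqref{eq:negative-order} with $u=z$ and $v=y$.  In either case $z$ precedes
$y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $a,b,c,d$ be a monotone progression in $\pi$.  The pairs $a,b$ and $b,c$
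determine the same smallest dyadic class, and this class contains all four
terms.  Put
\[
                 C=C(a,b)=C(b,c)\in\cP_i,\qquad T=T(C).
\]
The steps from $a$ to $b$ and from $b$ to $c$ have the same direction in
$<$.  By Lemma~\ref{lem:binary}, they have opposite directions in $\prec$.
Hence exactly one of the two pairs is discordant.

If $a,b$ is discordant, then Lemma~\ref{lem:reflection} gives $b\in T$,
since $c=2b-a$ follows $b$.  If $b,c$ is discordant, then it gives $c\in T$,
since $d=2c-b$ follows $c$.  The core precedes the rest of $C$, so in both
cases
\begin{equation}\label{eq:two-in-core}
 a,b\in T,\qquad\text{and if $c\notin T$, then $a,b$ is discordant.}
\end{equation}
In particular, $T\neq\{0\}$, so $i\geq1$.  Write $C=C_t$ and $R=3^t$.

By Lemmas~\ref{lem:binary} and \ref{lem:core}, the core does not contain all
four terms.  Let $w\in\{c,d\}$ be the first term outside $T$, and let $u,v$
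be the two terms immediately before it.  Since $u,v\in[-R,R]$, we have
$|w|=|2v-u|\leq3R$.  We show that $w<-R$.

We first note a consequence of \eqref{eq:two-in-core}:
\begin{equation}\label{eq:first-part}
 \text{if $v\in U(C)$, then $w<v$.}
\end{equation}
Indeed, if $v\in U(C)$, then all terms before $w$ lie in $U(C)$, which is
listed in $\prec$-increasing order.  By Lemma~\ref{lem:binary}, there are
only two such terms.  Thus $v=b$, $w=c$, and $a\prec b$.  The pair $a,b$ is
discordant by \eqref{eq:two-in-core}, so $b<a$ and hence $c<b$.

Suppose that $i$ is even.  Then $T=U(C)$, and $v$ is not its first member.
Lemma~\ref{lem:core} and \eqref{eq:first-part} give $w<v<0$.  Since
$w\in C\setminus T$ and $T\supseteq C\cap[-R,0]$, it follows that $w<-R$.

Suppose that $i$ is odd.  Then $T=C\cap[-R,R]$, so $|w|>R$.  If $w>R$, then
$2v=u+w>0$.  The members of $V(C)$ are negative, so $v\in U(C)$.  Now
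\eqref{eq:first-part} gives $w<v\leq R$, a contradiction.  Thus $w<-R$ in
this case too.

We have shown that $w\in C_t\cap[-3R,-R)=E_t$.  Since $w<-R\leq a$, the
largest term is $a\leq R$ and the smallest is $d=3b-2a\geq-5R$.  The
progression is therefore contained in $C_t\cap[-5R,R]$.
\end{proof}

\section{Density one}

Fix $k\geq1$, and apply Theorem~\ref{thm:structure} with
\[
                         q_t=2^k(t+3)\log(t+3).
\]
This sequence is increasing, each of its terms exceeds $2^k$, and its
reciprocal sum diverges.  Let $\pi$, $C_t$, and $E_t$ be the resulting
permutation and sets, and put
\[
                         W_t=C_t\cap[-5\cdot3^t,3^t].
\]

\begin{lemma}\label{lem:count}
For $e\in\{1,2\}$, as $n\to\infty$,
\[
 \sum_{t:\,3^t<n}|W_t|^e
   =O\left(\left(\frac{n}{\log n\log\log n}\right)^e\right).
\]
\end{lemma}

\begin{proof}
Since $m_t\geq q_t$, we have $|W_t|\leq6\cdot3^t/q_t+1=O(3^t/q_t)$.  The
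terms with $3^t\leq\sqrt n$ contribute $O(n^{e/2})$.  For the other terms,
$1/q_t=O(1/(\log n\log\log n))$, and the sum of $3^{et}$ over $3^t<n$ is
$O(n^e)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Put $E=\bigcup_{t\geq0}E_t$, which is a set of negative integers.  Deleting
its members from $\pi$ leaves an $\omega$-permutation of $\Z\setminus E$.  A
monotone four-term progression in this list would be monotone in $\pi$ and
would avoid every $E_t$, contrary to Theorem~\ref{thm:structure}.  Thus
$\Z\setminus E$ is $4$-permutable.

The set $E_t$ is contained in $W_t$, and it meets $[-n,n]$ only if $3^t<n$.
Lemma~\ref{lem:count} with $e=1$ gives the stated bound on $|E\cap[-n,n]|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:differences}]
We use $\pi$ itself.  By Theorem~\ref{thm:structure}, each monotone
four-term progression has an index $t$ such that it lies in $W_t$ and meets
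$E_t$.  Its difference is then divisible by $m_t$, a power of two larger
than $2^k$.  This proves the first property.

Given $j$, we have $2^j\mid m_t$ for all but finitely many $t$.  Each $W_t$
is finite, so the second property follows.

If the progression lies in $[-n,n]$, then $3^t<n$, because it meets $E_t$.
A progression is determined by its first two terms, so at most $|W_t|^2$
progressions lie in $W_t$.  Lemma~\ref{lem:count} with $e=2$ proves the
third property.
\end{proof}

\end{document}
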